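\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\mv}[1]{\langle #1 \rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}

\title[The variety generated by BCK-algebras]{The variety generated by BCK-algebras\\ is not finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety generated by all BCK-algebras has no finite equational
basis, and not even a basis in finitely many variables. The same holds for
BCI-algebras, for pocrims and involutive pocrims, totally ordered or not, and for
residuated semigroups. Thus provable equivalence in BCK logic, in multiplicative
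linear logic and in the Lambek calculus cannot be axiomatised by finitely many
identities.

As an application we show that the retractions of multiplicative linear logic,
unlike its isomorphisms, are not finitely axiomatisable.
\end{abstract}

\maketitle

\section{Introduction}

A logic can be described by listing its theorems, but also by saying which of its
formulae are equivalent. The second description is an equational theory, and for
most familiar logics it is generated by finitely many laws. This is so for
classical and intuitionistic logic, and for the implication fragment of the
latter \cite{Die66}. It is also so for the usual substructural logics with a
lattice connective, where $x \leq y$ can be written as $x \wedge y = x$.

Matters are less clear when contraction and the lattice connectives are both
absent. The basic example is BCK logic, the logic of implication with exchange and
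weakening. Its algebras, the BCK-algebras of Imai and Is\'eki \cite{ImaIse66}, are
defined by three identities and a rule of antisymmetry. Wro\'nski \cite{Wro83a}
showed in 1983 that the rule cannot be replaced by identities. This leaves the
question whether the \emph{identities} of BCK-algebras follow from finitely many of
them, that is, whether the variety generated by BCK-algebras is finitely based.
Without exchange the answer is positive, by a theorem of Komori from the same
year \cite{Kom83}. For BCK-algebras themselves the question has, to our knowledge,
remained open.

We give a negative answer: the identities of BCK-algebras have no basis in
finitely many variables, and no finite set of them implies all those in five
variables. The proof applies to a whole range of structures, from totally ordered
involutive pocrims to arbitrary residuated semigroups (Theorem~\ref{thm:main} and
its corollaries).

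The obstruction is easiest to see when a product is available. Let
$c_i(z) = x_i \to (x_i \cdot z)$. Then
\begin{equation}\label{eq:intro}
  x_1 \cdots x_n \cdot v \cdot \big(v \to c_n(\cdots c_1(v \cdot y) \cdots)\big)
  \approx x_1 \cdots x_n \cdot v \cdot y
\end{equation}
holds in every commutative residuated semigroup. We read each side as a path in a
grid, starting from $y$, in which a multiplication is a step up and an implication
is a step down. The path on the left enters a certain region from below, visits
its $n$ maximal points, and leaves it downwards. We show that an identity with
fewer than $n$ variables can neither create nor destroy such an excursion.

The two sides of \eqref{eq:intro} are not just equivalent: in linear logic the
right side is a retract of the left. It follows that no finite set of retractions
generates all retractions of multiplicative linear logic (Theorem~\ref{thm:retr}).

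\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:ids} introduces
the identities that we use. In Section~\ref{sec:systems} we build algebras in
which the value of a term is computed along a path, and prove that the two sides
of a valid identity give equivalent paths. Section~\ref{sec:exc} shows that
excursions survive when a small part of a path is replaced by an equivalent one.
These results are combined in Section~\ref{sec:main} and applied to linear logic
in Section~\ref{sec:retr}.

\subsection*{Related work}
Every finite BCK-algebra generates a finitely based variety \cite{Cor80}, and
BCK-algebras with a semilattice operation form a variety \cite{Idz84}. Higgs
\cite{Hig84} proved that pocrims do not form a variety. The varieties generated by
BCK-algebras and by involutive pocrims are studied in
\cite{Wro83b,BloRaf95,Raf07}, largely with regard to their congruences. Nagayama
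\cite{Nag94} proved that the two sides of a BCK-identity have the same rightmost
variable unless they are theorems; the first part of our
Proposition~\ref{prop:equiv} is of the same kind.

We borrow two constructions. Obtaining algebras without antisymmetry by collapsing
infinite chains is the idea of \cite{Wro83a}. Adding a reversed copy of an algebra
to make it involutive goes back to \cite{Wro83b}, and is known as disconnected
rotation \cite{Jen03}.

The isomorphisms of multiplicative linear logic were finitely axiomatised by Balat
and Di Cosmo \cite{BalDiC99}. Di Guardia and Laurent \cite{DiGLau24} extended this
to the additives, and point out that no characterisation of retractions is known
even in the multiplicative case. Retractions to an atom are characterised in
\cite{DiG24}. We believe that the suggestion that general retractions might have
no finite axiomatisation is also due to Di Guardia and Laurent.

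\section{Residuated structures}\label{sec:prelim}

This section collects the standard material that we need.

\subsection*{Identities}
The \emph{length} of a term is the number of occurrences of variables and
constants in it. A \emph{basis} for a set $T$ of identities is a subset of $T$
whose models satisfy all of $T$. It is a basis \emph{in finitely many variables}
if the number of variables in its members is bounded. A class of algebras has the
same identities as the variety that it generates. The structures below carry a
partial order, but the order is never part of the signature.

\subsection*{Residuated semigroups and pocrims}
A \emph{residuated semigroup} is a poset with an associative product and
operations $\bs$ and $/$ such that
\[
  x \cdot y \leq z \quad\text{iff}\quad y \leq x \bs z \quad\text{iff}\quad x \leq z / y .
\]
The product is then monotone. If it is commutative we write $x \to z$ for
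$x \bs z = z / x$. A \emph{pocrim} is a commutative residuated semigroup with a
unit $1$ which is its greatest element. An \emph{involutive pocrim} also has a
constant $0$ with $(x \to 0) \to 0 = x$. We call a totally ordered involutive
pocrim an \emph{involutive chain}.

In any algebra of signature $\{\cdot, \to, 0, 1\}$ we read both $x \bs z$ and $z/x$
as $x \to z$, and $\neg x$ as $x \to 0$. An identity is \emph{chain-valid} if it
holds in all involutive chains.

\subsection*{BCK-algebras}
A \emph{BCI-algebra} is an algebra $(A, \to, 1)$ that satisfies
\[
  (x \to y) \to ((y \to z) \to (x \to z)) \approx 1
  \qquad\text{and}\qquad 1 \to x \approx x,
\]
and in which $x \to y = 1 = y \to x$ implies $x = y$. It is ordered by putting
$x \leq y$ iff $x \to y = 1$. A \emph{BCK-algebra} is a BCI-algebra satisfying
$x \to 1 \approx 1$. The $\{\to, 1\}$-reduct of a pocrim is a BCK-algebra.

By an \emph{exchange poset} we mean a poset with an operation $\to$ such that
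\begin{itemize}
  \item[(X1)] $x \to (y \to z) = y \to (x \to z)$;
  \item[(X2)] $x \leq y \to z$ iff $y \leq x \to z$;
  \item[(X3)] $y \leq z$ implies $x \to y \leq x \to z$.
\end{itemize}
All BCI-algebras and all commutative residuated semigroups are exchange posets.
By (X2) the map $x \mapsto x \to z$ forms a Galois connection with itself. So it
reverses the order, and
\begin{equation}\label{eq:galois}
  x \leq (x \to z) \to z, \qquad ((x \to z) \to z) \to z = x \to z .
\end{equation}
Moreover $x \to y \leq x \to ((y \to z) \to z) = (y \to z) \to (x \to z)$, so that
\begin{equation}\label{eq:prefix}
  y \to z \leq (x \to y) \to (x \to z).
\end{equation}

\subsection*{Rotation}
Let $\alg{A} = (A, \cdot, \to, 1)$ be any algebra, and let
$A^* = \{x^* \mid x \in A\}$ be a disjoint copy of $A$. The algebra $\Rot(\alg{A})$
has universe $A \cup A^*$ and the extra constant $0 = 1^*$. Its operations extend
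those of $\alg{A}$ as follows, for $x, y \in A$:
\begin{gather*}
  x \cdot y^* = y^* \cdot x = (x \to y)^*, \qquad x^* \cdot y^* = 0, \\
  x \to y^* = (x \cdot y)^*, \qquad x^* \to y = 1, \qquad x^* \to y^* = y \to x .
\end{gather*}
A homomorphism $f$ extends to the rotations by $f(x^*) = f(x)^*$, and the extension
is surjective if $f$ is.

\begin{lem}\label{lem:rot}
If $\alg{A}$ is a totally ordered pocrim, then $\Rot(\alg{A})$ is an involutive chain.
\end{lem}
\begin{proof}
Place $A^*$ below $A$, in the reverse order, and put $x^{**} = x$. The product is
commutative with unit $1$. Every bracketing of $x, y, z^*$ with $x, y, z \in A$
gives $((x \cdot y) \to z)^*$, and every bracketing of three factors with at least
two in $A^*$ gives $0$. So the product is associative. By inspection, all
$x, y \in A \cup A^*$ satisfy $x \to y = (x \cdot y^*)^*$, and $x \leq y$ iff
$x \cdot y^* = 0$. Hence $x \cdot z \leq y$ iff $z \cdot x \cdot y^* = 0$ iff
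$z \leq x \to y$. Finally $x \to 0 = x^*$.
\end{proof}

\section{Three families of identities}\label{sec:ids}

We now define the identities \eqref{eq:intro}, together with a version that uses
only implication and a version that does not need commutativity.

A word is \emph{stutter-free} if no two adjacent letters are equal. Let $m \geq 2$
and let $I = i_1 \ldots i_n$ be a non-empty stutter-free word over
$\{1, \ldots, m\}$. Given terms $c_1(z), \ldots, c_m(z)$, we write
$c_I(z) = c_{i_n}(\cdots c_{i_1}(z) \cdots)$.

\begin{defi}\label{def:ids}
Let $v, y, r, x_i, a_i, b_i$ be variables. For $1 \leq i \leq m$ put
\begin{align*}
  c_i(z) &= x_i \to (x_i \cdot z), & X &= x_1 \cdots x_m, \\
  d_i(z) &= (z \to (x_i \to r)) \to (x_i \to r), & R &= x_1 \to (\cdots \to (x_m \to r) \cdots), \\
  l_i(z) &= \big(P_i \bs ((P_i \cdot z) \cdot Q_i)\big) / Q_i, &
  P_i &= a_i \cdots a_1, \quad Q_i = b_1 \cdots b_{m+1-i}.
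\end{align*}
The identities $\mathsf{E}_I$, $\mathsf{B}_I$ and $\mathsf{L}_I$ are
\begin{align*}
  \mathsf{E}_I&: & X \cdot \big(v \cdot (v \to c_I(v \cdot y))\big) &\approx X \cdot (v \cdot y), \\
  \mathsf{B}_I&: & \big(v \to d_I((v \to (y \to r)) \to r)\big) \to (v \to R) &\approx y \to (v \to R), \\
  \mathsf{L}_I&: & \big(P_m \cdot (v \cdot (v \bs l_I(v \cdot y)))\big) \cdot Q_1 &\approx (P_m \cdot (v \cdot y)) \cdot Q_1 .
\end{align*}
\end{defi}

\begin{prop}\label{prop:valid}
The identity $\mathsf{E}_I$ holds in all commutative residuated semigroups,
$\mathsf{L}_I$ in all residuated semigroups, and $\mathsf{B}_I$ in all exchange posets.
\end{prop}
\begin{proof}
Residuation gives $z \leq c_i(z)$ and $x_i \cdot c_i(z) = x_i \cdot z$. So
$w = c_I(v \cdot y)$ satisfies $v \cdot y \leq w$ and $X \cdot w = X \cdot v \cdot y$.
The inequality implies $v \cdot y \leq v \cdot (v \to w) \leq w$, and multiplying by
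$X$ yields $\mathsf{E}_I$.

Likewise $z \leq l_i(z)$ and $P_i \cdot l_i(z) \cdot Q_i = P_i \cdot z \cdot Q_i$.
As $P_i$ is a suffix of $P_m$ and $Q_i$ is a prefix of $Q_1$, we get
$P_m \cdot l_i(z) \cdot Q_1 = P_m \cdot z \cdot Q_1$. Now $\mathsf{L}_I$ follows in
the same way.

For $\mathsf{B}_I$, put $w_0 = (v \to (y \to r)) \to r$ and $w = d_I(w_0)$. By
\eqref{eq:galois} we have $z \leq d_i(z)$ and
$d_i(z) \to (x_i \to r) = z \to (x_i \to r)$. Prefixing the remaining $x_j$ and
using (X1) gives $d_i(z) \to R = z \to R$. Therefore $w_0 \leq w$ and
$w \to R = w_0 \to R$. Now
\[
  y \leq (y \to (v \to r)) \to (v \to r) = v \to w_0 \leq v \to w,
\]
so the left side of $\mathsf{B}_I$ is below the right side. Conversely,
$v \to (y \to r) \leq w_0 \to r$ by \eqref{eq:galois}. Prefixing all the $x_j$ and
using (X1) and \eqref{eq:prefix}, we obtain
\[
  y \to (v \to R) \leq w_0 \to R = w \to R \leq (v \to w) \to (v \to R). \qedhere
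\]
\end{proof}

\section{Transport systems and their algebras}\label{sec:systems}

In this section we turn questions about identities into questions about paths.
We attach an algebra to any system of sets that can be moved along paths. If the
moves come in adjoint pairs, the algebra is a homomorphic image of an involutive
chain. This restricts what a chain-valid identity can do in all the other systems.

Fix $d \geq 1$ and order $\Z^d$ coordinatewise. A \emph{path} is a non-empty
sequence $(p_0, \ldots, p_k)$ of points of $\Z^d$ in which consecutive points are
comparable, and possibly equal. If $\alpha$ ends where $\beta$ starts, then
$\alpha\beta$ denotes their concatenation, with the shared point written once.

\begin{defi}
A \emph{transport system} $S$ consists of sets $S_p$ for $p \in \Z^d$, regarded as
disjoint, and for all comparable $p, q$ a map $S_p \to S_q : s \mapsto s\mv{q}$,
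which is the identity if $p = q$. The elements of the $S_p$ are called
\emph{states}. A path $\gamma = (p_0, \ldots, p_k)$ acts on $s \in S_{p_0}$ by
$s\mv{\gamma} = s\mv{p_1} \cdots \mv{p_k}$.

The system is \emph{adjoint} if each $S_p$ is a finite non-empty chain and, for
$p \leq q \leq q'$, $s \in S_p$ and $s' \in S_q$,
\begin{itemize}
  \item[(T1)] $s\mv{q}\mv{q'} = s\mv{q'}$;
  \item[(T2)] $s\mv{q} \leq s'$ iff $s \leq s'\mv{p}$.
\end{itemize}
Two paths are \emph{equivalent} if they have the same first point and the same
last point, and act in the same way in every adjoint system.
\end{defi}

To specify an adjoint system it suffices to give the upward maps, provided that
they are monotone, preserve least elements and satisfy (T1). The downward maps are
then given by $s'\mv{p} = \max\{s \in S_p \mid s\mv{q} \leq s'\}$.

Let $G = \Z \times \Z^d$ with the lexicographic order $\preceq$ on all $d+1$
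coordinates. This is a totally ordered group, and $(0,a) \succeq 0$ for all
$a \in \N^d$.

\begin{defi}\label{def:A}
Let $S$ be a transport system. The algebra $\alg{A}(S)$ has the following
elements $x$, each with a \emph{degree} $|x| \succeq 0$ in $G$:
\begin{itemize}
  \item a \emph{scalar} $e_a$ of degree $(0,a)$, for each $a \in \N^d$;
  \item the states $s \in S_p$, of degree $(1,p)$, for each $p \in \Z^d$;
  \item a \emph{bottom} $\bot_g$ of degree $g$, for each $g \succeq 0$;
  \item a \emph{top} $\top_g$ of degree $g$, for each $g \succ 0$.
\end{itemize}
We put $1 = e_0$. With $g = |x| + |y|$, the product $x \cdot y$ is given by the
first of these rules that applies:
\begin{itemize}
  \item[(P1)] if $x$ or $y$ is a bottom, then $x \cdot y = \bot_g$;
  \item[(P2)] $e_a \cdot e_b = e_{a+b}$, and $e_a \cdot s = s \cdot e_a = s\mv{p+a}$ for $s \in S_p$;
  \item[(P3)] otherwise $x \cdot y = \top_g$.
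\end{itemize}
With $g = |y| - |x|$, the implication $x \to y$ is given by the first of these
rules that applies:
\begin{itemize}
  \item[(I1)] if $g \prec 0$, then $x \to y = 1$;
  \item[(I2)] if $x$ is a bottom or $y$ is a top, then $x \to y$ is $\top_g$ for
              $g \succ 0$ and $1$ for $g = 0$;
  \item[(I3)] if $x, y$ are both scalars or both states, and $g = (0,a)$ with
              $a \in \N^d$, then $x \to y = e_a$;
  \item[(I4)] $e_a \to s = s\mv{p-a}$ for $s \in S_p$;
  \item[(I5)] otherwise $x \to y = \bot_g$.
\end{itemize}
Finally, $\alg{B}(S) = \Rot(\alg{A}(S))$.
\end{defi}

Note that $s \to s' = 1$ for any two states in the same $S_p$. So antisymmetry
fails in $\alg{A}(S)$ as soon as some $S_p$ has two elements.

\begin{prop}\label{prop:lift}
If $W$ is an adjoint system, then $\alg{B}(W)$ is a homomorphic image of an
involutive chain. In particular it satisfies all chain-valid identities.
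\end{prop}
\begin{proof}
By Lemma~\ref{lem:rot} it suffices to show that $\alg{A}(W)$ is a homomorphic image
of a totally ordered pocrim $\alg{C}$.

The elements of $\alg{C}$ are the bottoms and tops of $\alg{A}(W)$, and the
\emph{pairs} $(x,k)$, where $x$ is a scalar or a state and $k \in \Z$, with the
restriction that $k \leq 0$ if $x = e_0$. A pair $(x,k)$ has the degree of $x$.
Elements of larger degree are declared smaller. Within one degree the bottom is
least, the top (if there is one) is greatest, and
\[
  (x,k) \leq (y,l) \quad\text{iff}\quad k < l, \text{ or } k = l \text{ and } x \leq y .
\]
Here $x$ and $y$ are either the same scalar or members of the same chain $W_p$.
This is a total order with greatest element $1 = (e_0, 0)$.

The product is defined by (P1)--(P3), where in (P2) the integer components are
added. It is commutative with unit $1$. Consider three factors. If one is a
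bottom, then both bracketings give a bottom. If not, and one is a top or two come
from states, then both bracketings give a top. In the remaining case they agree
by (T1). So the product is associative.

Next we show that for all $x, y$ in $\alg{C}$ the set $\{z \mid x \cdot z \leq y\}$ is a
principal downset, and we compute its greatest element $x \to y$. Let
$g = |y| - |x|$. The set contains every $z$ with $|z| \succ g$ and no $z$ with
$|z| \prec g$. If $g \prec 0$ we get $x \to y = 1$, as in (I1). Otherwise it remains
to consider the $z$ of degree $g$. If $x$ is a bottom or $y$ is a top, all of them
qualify, and $x \to y$ is as in (I2).

So suppose that $x$ is not a bottom and $y$ is not a top. Then $\bot_g$ qualifies,
and a top does not. A pair $z$ can only qualify if $x$, $x \cdot z$ and $y$ are all
pairs. This leaves three possibilities.
\begin{itemize}
  \item $x = (e_b, k)$ and $y = (e_{a+b}, l)$ with $a \in \N^d$. Then $(e_a, j)$
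        qualifies iff $j \leq l - k$.
  \item $x = (s, k)$ and $y = (s', l)$ with $s \in W_p$, $s' \in W_{p+a}$ and
        $a \in \N^d$. Then $(e_a, j)$ qualifies iff $j \leq l - k - \varepsilon$, where
        $\varepsilon = 0$ if $s\mv{p+a} \leq s'$ and $\varepsilon = 1$ otherwise.
  \item $x = (e_a, k)$ and $y = (s', l)$ with $s' \in W_p$. By (T2), $(s, j)$
        qualifies iff $(s,j) \leq (s'\mv{p-a}, l-k)$.
\end{itemize}
In the first two cases $x \to y = (e_a, j)$ for the largest permitted $j$, which
matches (I3). The third case matches (I4). In all other cases $x \to y = \bot_g$,
as in (I5).

Thus $\alg{C}$ is a totally ordered pocrim, and deleting the integer components is
a homomorphism from $\alg{C}$ onto $\alg{A}(W)$.
\end{proof}

We now describe how terms are evaluated in $\alg{B}(S)$ for an arbitrary $S$. For a
state $s$, we call $s$ and $s^*$ \emph{marked} elements with \emph{underlying
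state} $s$. If $x$ in $\alg{A}(S)$ has degree $(k,p)$, we call $p$ the
\emph{position} of $x$ and of $x^*$.

Let $O$ be the adjoint system in which every $O_p$ is a singleton. Collapsing each
$S_p$ gives a homomorphism $\pi : \alg{B}(S) \to \alg{B}(O)$. It sends marked
elements to marked elements and is the identity on all others. An assignment $h$
of variables in $\alg{B}(S)$ \emph{lies over} an assignment $h_0$ in $\alg{B}(O)$ if
$\pi \circ h = h_0$.

\begin{lem}\label{lem:spine}
Let $t$ be a term and $h_0$ an assignment in $\alg{B}(O)$ such that $h_0(t)$ is
marked. Then there are a variable $z$ of $t$, with $h_0(z)$ marked, and a path
$\beta$ from the position of $h_0(z)$ to that of $h_0(t)$, such that:
\begin{enumerate}
  \item for every transport system $S$ and every assignment $h$ in $\alg{B}(S)$ over
        $h_0$, if $h(z)$ has underlying state $s$, then $h(t)$ has underlying state
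        $s\mv{\beta}$;
  \item the sequence $\beta$ has at most as many entries as the length of $t$;
  \item $\beta$ lies in the subgroup of $\Z^d$ generated by the positions of the
        values of the variables of $t$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $t$. If $t$ is a variable, take the path with one point. The
constants are not marked. Suppose that $t$ is $t_1 \cdot t_2$ or $t_1 \to t_2$. The
only rules of $\alg{A}(S)$ that produce a state are the second half of (P2) and
(I4). Up to stars, an operation of the rotation either returns $1$ or applies an
operation of $\alg{A}(S)$ to its arguments in some order. So one of $t_1, t_2$ has a
marked value, say at position $p$, and the other has value $e_a$ or $e_a^*$ for
some $a$. The underlying state is then moved to $q = p + a$ or to $q = p - a$, and
$q$ depends only on $h_0$. Keep the variable of the subterm with the marked value,
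and append $q$ to its path. This gives (1) and (2).

Every point of $\beta$ is the position of the value of a subterm. The position of
a product or an implication is $0$ or a sum or difference of the positions of the
arguments, and the constants have position $0$. This gives (3).
\end{proof}

\begin{prop}\label{prop:equiv}
Let $t \approx t'$ be chain-valid and let $h_0$ be an assignment in $\alg{B}(O)$, so
that $h_0(t) = h_0(t')$ by Proposition~\ref{prop:lift}. Suppose that this value is
marked, and let $z, \beta$ and $z', \beta'$ be given by Lemma~\ref{lem:spine} for
$t$ and $t'$. Then $z = z'$, and $\beta$ is equivalent to $\beta'$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:lift} we have $h(t) = h(t')$ for every adjoint system $W$
and every assignment $h$ in $\alg{B}(W)$. First let each $W_p$ be a copy of the
two-element chain, with identity maps. Choose $h$ over $h_0$ so that $z$ gets the
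smaller state and all other marked variables get the larger one. Then $h(t)$ has
the smaller state, hence so does $h(t')$, and therefore $z' = z$.

So $\beta$ and $\beta'$ have the same first point $p$, and they have the same last
point. Now let $W$ be any adjoint system and $s \in W_p$. Choose $h$ over $h_0$ so
that $h(z)$ has underlying state $s$. Then $h(t) = h(t')$ gives
$s\mv{\beta} = s\mv{\beta'}$.
\end{proof}

\section{Excursions}\label{sec:exc}

Equivalent paths may look very different in the middle. We show that they do
agree on how they begin and end, and deduce that a certain pattern cannot be
removed piece by piece.

Fix a \emph{convex} set $U \subseteq \Z^d$, that is, one for which
$p \leq q \leq q'$ and $p, q' \in U$ imply $q \in U$. The maximal elements of $U$
are called \emph{peaks}. We say that a sequence of points \emph{contains} a word if
the word is a subsequence of it, not necessarily a consecutive one.

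\begin{defi}
A \emph{run} of a path is a maximal block of consecutive entries that lie in $U$.
It is \emph{entered from below} (\emph{from above}) if it is preceded by a point
that is smaller (larger) than its first point. It is \emph{left downwards}
(\emph{upwards}) if it is followed by a point that is smaller (larger) than its
last point.

Let $\omega$ be a stutter-free word of peaks. An \emph{$\omega$-excursion} is a run
that is entered from below, contains $\omega$, and is left downwards.
\end{defi}

\begin{lem}\label{lem:ends}
Let $\sigma$ be a stutter-free word of peaks, possibly empty. Each of the following
properties of a path is preserved under equivalence:
\begin{enumerate}
  \item it stays in $U$ and contains $\sigma$;
  \item it ends with a run that is entered from below and contains $\sigma$;
  \item it begins with a run that contains $\sigma$ and is left downwards.
\end{enumerate}
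\end{lem}
\begin{proof}
We construct adjoint systems that count how much of a word has been seen. Let
$\tau = g_1 \ldots g_\ell$ be either $\sigma$ or the one-letter word $\#$, where $\#$
is a symbol that is not a point. For $p \in U$ put
\[
  C_p = \{ j \in \{0, \ldots, \ell\} \mid j = \ell \text{ or } g_{j+1} \neq p \},
\]
and for $0 \leq j \leq \ell$ let $\kappa_p(j)$ be the least element of $C_p$ that
is $\geq j$. Since $\tau$ is stutter-free, $\kappa_p(j) = j + 1$ if $j < \ell$ and
$g_{j+1} = p$, and $\kappa_p(j) = j$ otherwise. Hence for $p_0, \ldots, p_k \in U$,
\begin{equation}\label{eq:count}
  \kappa_{p_k}(\cdots \kappa_{p_0}(0) \cdots) = \ell
  \quad\text{iff}\quad (p_0, \ldots, p_k) \text{ contains } \tau .
\end{equation}
If $p$ is not a peak, then $C_p = \{0, \ldots, \ell\}$ and $\kappa_p$ is the identity.

\medskip\noindent\emph{The system $W^\tau$.}
Let $W^\tau_p$ be $C_p$ for $p \in U$, and a singleton otherwise. If $p \leq q$ both
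lie in $U$, the upward map is $\kappa_q$. Every other upward map sends everything
to the least element.

To check (T1), let $p \leq q \leq q'$. If $p$ or $q'$ is outside $U$, there is only
one map $W^\tau_p \to W^\tau_{q'}$ that preserves the least element. Otherwise
$q \in U$ by convexity, and either $q = q'$, or $q$ is not a peak and $\kappa_q$ is
the identity. So we have an adjoint system.

If $p < q$ both lie in $U$, then $p$ is not a peak. The downward map is then the
inclusion $C_q \subseteq C_p$, which agrees with $\kappa_p$. Thus every step inside
$U$ that ends at $p$ acts as $\kappa_p$. A step that enters $U$ at $p$ yields the
least element $\kappa_p(0)$ if it comes from below, and $\ell$ if it comes from
above.

Now consider a path that ends in $U$. In $W^\#$ it acts as the identity of
$\{0,1\}$ if it stays in $U$, as the constant $0$ if its last run is entered from
below, and as the constant $1$ if its last run is entered from above. So
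equivalent paths fall under the same one of these three cases. In the first case,
by \eqref{eq:count}, a path starting at $p$ contains $\sigma$ iff it sends
$\kappa_p(0)$ to $\ell$ in $W^\sigma$. In the second case, its last run contains
$\sigma$ iff it acts as the constant $\ell$ in $W^\sigma$. This proves the lemma for
(1) and (2).

\medskip\noindent\emph{The system $V^\tau$.}
Let $V^\tau_p$ be $\{-1\} \cup C_p$ for $p \in U$, and a two-element chain otherwise.
If $p \leq q$ both lie in $U$, the upward map is $\kappa_q$, extended by
$-1 \mapsto -1$. Every other upward map sends the least element to the least
element and everything else to the greatest element.

Let $p \leq q \leq q'$. If $p, q' \in U$, then (T1) holds as before. For the other
case, note that each upward map preserves the greatest element, and sends the
least element, and nothing else, to the least element. If $V^\tau_p$ or
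$V^\tau_{q'}$ has two elements, there is only one such map
$V^\tau_p \to V^\tau_{q'}$. So (T1) holds again.

The downward maps inside $U$ are inclusions. Every other downward map sends the
greatest element to the greatest element and everything else to the least
element. In particular all maps of $V^\tau$ preserve least and greatest elements.

Now consider a path that starts at $p \in U$, and apply it to $\kappa_p(0)$. If its
first run is left upwards, the result is a greatest element. If its first run is
left downwards, then by \eqref{eq:count} the result is a greatest element when
that run contains $\tau$, and a least element when it does not. If the path stays
in $U$, the result is not a least element. So the first run is left downwards iff
the result in $V^\#$ is least, and in that case it contains $\sigma$ iff the result
in $V^\sigma$ is greatest. This proves the lemma for (3).
\end{proof}

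\begin{prop}\label{prop:replace}
Let $\omega$ be a stutter-free word of peaks. Let $\beta$ and $\beta'$ be equivalent
paths such that $\beta$ does not contain $\omega$. If $\alpha\beta\delta$ has an
$\omega$-excursion, then so does $\alpha\beta'\delta$.
\end{prop}
\begin{proof}
Number the entries of $\alpha\beta\delta$. Let $\beta$ occupy the interval $[i,j]$
of indices, and let an $\omega$-excursion occupy $[a,b]$. If $b < i$ or $j < a$,
then the excursion and its two neighbouring entries lie within $\alpha$ or within
$\delta$, and we are done. So assume that the intervals meet.

Fix an occurrence of $\omega$ in the excursion. Write
$\omega = \omega_1 \sigma \omega_2$, where $\omega_1$ occurs at indices below $i$,
$\sigma$ at indices in $[i,j]$, and $\omega_2$ at indices above $j$. Then $\sigma$ is
stutter-free. We cannot have both $i < a$ and $b < j$, because $\beta$ does not
contain $\omega$. Three cases remain.
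\begin{itemize}
  \item If $a \leq i$ and $j \leq b$, then $\beta$ has property (1) of
        Lemma~\ref{lem:ends}.
  \item If $i < a$ and $j \leq b$, then $\omega_1$ is empty and $\beta$ has property (2).
  \item If $a \leq i$ and $b < j$, then $\omega_2$ is empty and $\beta$ has property (3).
\end{itemize}
In each case $\beta'$ has the same property, and it has the same endpoints as
$\beta$. The run of $\beta'$ that witnesses the property, together with the part of
the old excursion outside $[i,j]$, is an $\omega$-excursion of $\alpha\beta'\delta$.
\end{proof}

\section{Non-finite axiomatisability}\label{sec:main}

We now apply the construction of Section~\ref{sec:systems} to the minimal
automaton that recognises excursions. The resulting algebra satisfies the small
chain-valid identities, but not those of Section~\ref{sec:ids}.

\begin{defi}
Let $U \subseteq \Z^d$ be convex and let $\omega$ be a stutter-free word of peaks.
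For paths $\gamma, \gamma'$ from $0$ to $p$, write $\gamma \sim \gamma'$ if for every
path $\delta$ starting at $p$,
\[
  \gamma\delta \text{ has an $\omega$-excursion}
  \quad\text{iff}\quad \gamma'\delta \text{ has an $\omega$-excursion}.
\]
Let $S(U,\omega)_p$ be the set of $\sim$-classes $[\gamma]$ of paths from $0$ to
$p$. For $q$ comparable with $p$, let $[\gamma]\mv{q}$ be the class of $\gamma$ with
$q$ appended.
\end{defi}

These maps are well defined by the definition of $\sim$. Since $\omega$ is
stutter-free, repeating an entry of a path does not affect whether it has an
$\omega$-excursion. So $[\gamma]\mv{p} = [\gamma]$, and $S(U,\omega)$ is a transport
system.

\begin{prop}\label{prop:small}
Suppose that $\omega$ has $n$ letters, and let $t \approx t'$ be chain-valid. Then
$\alg{B}(S(U,\omega))$ satisfies $t \approx t'$ in each of the following cases:
\begin{enumerate}
  \item $t$ and $t'$ have length less than $n$;
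  \item the letters of $\omega$ are $n$ linearly independent vectors, and
        $t \approx t'$ has fewer than $n$ variables.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h$ be an assignment in $\alg{B}(S(U,\omega))$ and put $h_0 = \pi \circ h$. Then
$h_0(t) = h_0(t')$. If this value is not marked, it has only one preimage under
$\pi$, so $h(t) = h(t')$.

Otherwise $h(t)$ and $h(t')$ are both states or both starred states. By
Lemma~\ref{lem:spine} and Proposition~\ref{prop:equiv}, their underlying states
have the form $[\alpha\beta]$ and $[\alpha\beta']$, where $\beta$ and $\beta'$ are
equivalent. In case (1) the paths $\beta$ and $\beta'$ have fewer than $n$ entries.
In case (2) they lie in a subgroup with fewer than $n$ generators. Either way
neither contains $\omega$. Applying Proposition~\ref{prop:replace} in both
directions gives $\alpha\beta \sim \alpha\beta'$, hence $h(t) = h(t')$.
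\end{proof}

\begin{prop}\label{prop:refute}
Let $I = i_1 \ldots i_n$ be as in Section~\ref{sec:ids}. Each of $\mathsf{E}_I$,
$\mathsf{B}_I$ and $\mathsf{L}_I$ fails in an algebra $\alg{B}(S(U,\omega))$ with
$\omega = f_{i_1} \ldots f_{i_n}$, where $f_1, \ldots, f_m$ are linearly independent
peaks of $U$.
\end{prop}
\begin{proof}
Let $u_0, u_1, \ldots, u_{d-1}$ be the standard basis of $\Z^d$. In all three cases we
assign $e_{u_0}$ to $v$, and the class of the one-point path $(0)$ to $y$.

For $\mathsf{E}_I$ and $\mathsf{B}_I$ take $d = m+1$, $f_i = u_0 + u_i$ and
$U = \{u_0, f_1, \ldots, f_m\}$. This set is convex and the $f_i$ are its peaks.
Assign $e_{u_i}$ to $x_i$ and $0$ to $r$. Put $q = u_0 + \cdots + u_m$ and
\[
  \gamma = (0, u_0, f_{i_1}, u_0, f_{i_2}, u_0, \ldots, f_{i_n}, u_0, 0).
\]
The operation $c_i$ moves a state up by $u_i$ and then down by $u_i$. So the two
sides of $\mathsf{E}_I$ evaluate to $[\gamma\,(0,u_0,q)]$ and $[(0,u_0,q)]$. These
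differ, since $\gamma$ has an $\omega$-excursion and an increasing path has none.

For a state $s$, the definition of the rotation gives
\[
  s \to e_a^* = (s \cdot e_a)^*, \qquad (s \to e_a^*) \to e_a^* = e_a \to (s \cdot e_a).
\]
The term $x_i \to r$ evaluates to $e_{u_i}^*$, so $d_i$ acts on states as $c_i$ does.
Furthermore $(v \to (y \to r)) \to r$ has the same value as $v \cdot y$, and
$v \to R$ evaluates to $e_q^*$. So the two sides of $\mathsf{B}_I$ evaluate to
$[\gamma\,(0,q)]^*$ and $[(0,q)]^*$, which differ for the same reason.

For $\mathsf{L}_I$ take $d = 2m+1$, and assign $e_{u_i}$ to $a_i$ and $e_{u_{m+i}}$ to
$b_i$. Put
\[
  f_i = u_0 + (u_1 + \cdots + u_i) + (u_{m+1} + \cdots + u_{2m+1-i}),
\]
and let $U$ be the set of all $p$ with $u_0 \leq p \leq f_i$ for some $i$. This set
is convex. The $f_i$ are pairwise incomparable, so they are its peaks. They are
linearly independent, as their coordinates at $u_1, \ldots, u_m$ form a triangular
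matrix with ones on the diagonal. The operation $l_i$ moves a state from $u_0$ up
to $f_i$ and back down to $u_0$, in four steps that stay in $U$. Thus the path
computed by the left side of $\mathsf{L}_I$ steps from $0$ into $U$, visits
$f_{i_1}, \ldots, f_{i_n}$ within $U$, and then steps from $u_0$ down to $0$. So it
has an $\omega$-excursion, while the path computed by the right side is increasing.
\end{proof}

We arrive at the main theorem. It applies to each signature contained in
$\{\cdot, \to, \bs, /, \neg, 0, 1\}$ in which the identities in question can be
written.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a set of chain-valid identities and let $n \geq 2$.
\begin{enumerate}
  \item If every member of $\Sigma$ has fewer than $n$ variables, then $\Sigma$
        implies none of $\mathsf{E}_I$, $\mathsf{B}_I$, $\mathsf{L}_I$, where $m = n$ and
        $I = 1\,2 \ldots n$.
  \item If both sides of every member of $\Sigma$ have length less than $n$, then
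        $\Sigma$ implies none of $\mathsf{E}_I$, $\mathsf{B}_I$, $\mathsf{L}_I$, where
        $m = 2$ and $I = 1\,2\,1\,2 \ldots$ has $n$ letters.
\end{enumerate}
Consequently, a set of chain-valid identities that contains all $\mathsf{E}_I$, all
$\mathsf{B}_I$ or all $\mathsf{L}_I$ has no basis in finitely many variables.
\end{thm}
\begin{proof}
The algebra from Proposition~\ref{prop:refute} refutes the identity in question,
and it satisfies $\Sigma$ by Proposition~\ref{prop:small}. For a smaller signature,
take its reduct.
\end{proof}

\begin{cor}\label{cor:bck}
The variety generated by BCK-algebras has no basis in finitely many variables. In
particular it is not finitely based. Moreover, no finite set of its identities
implies all of its identities in five variables.
\end{cor}
\begin{proof}
The identities of BCK-algebras are chain-valid, and they include all
$\mathsf{B}_I$ by Proposition~\ref{prop:valid}. For $m = 2$ the variables of
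$\mathsf{B}_I$ are $x_1, x_2, v, y, r$.
\end{proof}

\begin{cor}\label{cor:classes}
Let $K$ be a class of algebras that contains the reducts of all involutive chains
to its signature. Suppose that all members of $K$ are exchange posets, or that all
are residuated semigroups. Then the variety generated by $K$ has no basis in
finitely many variables.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:valid} and Theorem~\ref{thm:main}.
\end{proof}

This covers BCI-algebras, bounded BCK-algebras, pocrims, involutive pocrims, and
residuated semigroups and monoids, commutative or not. It also covers the totally
ordered members of each of these classes.

\begin{cor}
In BCI logic, BCK logic, the Lambek calculus with product, and the multiplicative
fragments of intuitionistic and classical linear and affine logic, the equational
theory of provable equivalence has no basis in finitely many variables.
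\end{cor}
\begin{proof}
Each of these logics is sound for involutive chains, so its provable equivalences
are chain-valid. Its formulae modulo provable equivalence form an exchange poset
or a residuated semigroup. So the provable equivalences include all
$\mathsf{B}_I$ or all $\mathsf{L}_I$.
\end{proof}

\section{Retractions in linear logic}\label{sec:retr}

In this section we work in multiplicative linear logic, classical or
intuitionistic, with or without units. Proofs are identified up to cut elimination
and axiom expansion. A \emph{retraction} is a pair of formulae, written
$A \lhd B$, for which there are proofs of $A \vdash B$ and $B \vdash A$ whose
composite is the identity proof of $A \vdash A$. A set of retractions
\emph{generates} those pairs that can be obtained from it by reflexivity,
transitivity, substitution, and applying connectives on both sides.

We read $\cdot$ as $\otimes$ and $\to$ as $\multimap$. All we use about proofs is
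that $\otimes$ is a functor, associative and commutative up to natural
isomorphism, and that $A \otimes -$ is left adjoint to $A \multimap -$.

\begin{prop}\label{prop:retr}
For every $I$, the right side of $\mathsf{E}_I$ is a retract of the left side:
\[
  X \otimes (v \otimes y) \;\lhd\; X \otimes \big(v \otimes (v \multimap c_I(v \otimes y))\big).
\]
\end{prop}
\begin{proof}
Call a proof $f$ \emph{$X$-split} if $X \otimes f$ has a left inverse. A composite of
$X$-split proofs is $X$-split, and if $g \circ f$ is $X$-split then so is $f$.

Let $\eta$ be the unit $Z \vdash x_i \multimap (x_i \otimes Z)$ of the adjunction. By
the triangle identity $x_i \otimes \eta$ has a left inverse, so $\eta$ is $X$-split.
Composing such units gives an $X$-split proof $f$ of $v \otimes y \vdash w$, where
$w = c_I(v \otimes y)$. Let $f^\sharp$ be its transpose, a proof of
$y \vdash v \multimap w$. Then $f$ is $v \otimes f^\sharp$ followed by the counit
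$v \otimes (v \multimap w) \vdash w$. Hence $v \otimes f^\sharp$ is $X$-split, which is
the required statement.
\end{proof}

\begin{thm}\label{thm:retr}
No set of retractions with a bounded number of variables generates all retractions
of multiplicative linear logic. No finite set of retractions generates all those
of the form $(x_1 \otimes x_2) \otimes (v \otimes y) \lhd B$.
\end{thm}
\begin{proof}
Translate formulae into terms, reading linear negation as $\neg$, par as
$\neg(\neg x \cdot \neg y)$, and the two units as $1$ and $0$. The two formulae in a
retraction are provably equivalent, so they give a chain-valid identity. Given a
set of retractions, let $\Sigma$ consist of these identities and of the
chain-valid laws
\[
  \neg\neg x \approx x, \qquad \neg 1 \approx 0, \qquad x \to y \approx \neg(x \cdot \neg y),
\]
which imply the De Morgan conventions of linear logic. Every pair generated by the
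set then gives a consequence of $\Sigma$. By Proposition~\ref{prop:retr}, the two
claims follow from the two parts of Theorem~\ref{thm:main}.
\end{proof}

Since the isomorphisms are finitely generated \cite{BalDiC99}, the theorem remains
true if retractions are generated up to isomorphism.

\section{Conclusion}

We have shown that the identities of BCK-algebras, and of many related structures
without lattice operations, cannot be derived from a bounded part of them. We
close with some questions that our argument does not answer.

\subsection*{Two implications without a product}
The identities $\mathsf{B}_I$ need exchange, and the identities $\mathsf{L}_I$ need a
product. With a single implication, weakening and no exchange, there is a finite
basis \cite{Kom83}. We do not know what happens in between, for the product-free
Lambek calculus and for pseudo-BCK-algebras.

\subsection*{Contraction}
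With both weakening and contraction, the implicational identities are finitely
based \cite{Die66}. Our algebras refute contraction, so they say nothing about
relevant implication, which has contraction but no weakening.

\subsection*{Explicit descriptions}
It would be interesting to find a transparent infinite basis for the identities of
BCK-algebras, and likewise a generating family for the retractions of
multiplicative linear logic. One may also ask for the least number that can
replace five in Corollary~\ref{cor:bck}.

\end{document}
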